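\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FS}{\mathfrak{S}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bQ}{\mathbf{Q}}
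\newcommand{\bF}{\mathbf{F}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ls}{\lesssim}
\newcommand{\ep}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\Qr}{Q_0^{\omega,\tilde\omega}}
\DeclareMathOperator{\lev}{lev}

\title[Scattering with randomized Hilbert--Schmidt data]
{Scattering for the Hartree equation with randomized Hilbert--Schmidt data of no regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hartree equation for infinitely many particles near a translation-invariant state in dimensions $d\ge3$. Hadama and Yamamoto introduced the full randomization of a compact operator, proved almost sure scattering for the linearized equation with randomized Hilbert--Schmidt data, and left the nonlinear equation open. We treat the nonlinear equation in the same class of data. Near a linearly stable state, a small randomized Hilbert--Schmidt perturbation generates, with high probability, a global solution that scatters. No Sobolev regularity is assumed. The interaction may be a delta function, in which case the data are supercritical by $d/2-1$ derivatives. For large data we obtain local solutions almost surely. Both the regularity and the Schatten exponent are optimal if the density is to be square integrable. The proof sums the whole Picard series by an induction on the distance to the diagonal in frequency space.
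\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Strichartz estimates in Schatten classes}
This paper deals with the density $\rho(A)(x):=A(x,x)$ of an operator $A$ on $L^2(\R^d)$ that evolves under a Schr\"odinger flow. We write $\FS^\alpha$ for the Schatten classes and $U(t):=e^{it\Delta}$. For the free flow, the basic result is the following.

\begin{theorem}[\cite{FLLS} Theorem 1]\label{th:FLLS}
Let $\frac2p+\frac dq=d$ and $1\le q\le 1+\frac2d$. Then
\[
\|\rho(U(t)AU(t)^*)\|_{L^p_tL^q_x}\ls\|A\|_{\FS^{2q/(q+1)}}.
\]
\end{theorem}

Frank and Sabin \cite{FS} enlarged the range of $q$, and data with Sobolev regularity were treated in \cite{BHLNS}. Scattering theory uses the $L^2_{t,x}$ norm of the density. For $d\ge3$, a bound of this norm by $\|\jb\nabla^sA\jb\nabla^s\|_{\FS^\alpha}$ forces $s\ge\frac{d-2}4$ by scaling, and $\alpha\le\frac{2d}{d+1}$ by \cite{BHLNS}. The Hilbert--Schmidt class $\FS^2$ violates both conditions.

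\subsection{Hartree equation for infinitely many particles}
The Hartree equation $i\partial_t\gamma=[-\Delta+w*\rho(\gamma),\gamma]$ has the stationary solutions $\gamma_f:=f(-i\nabla)$, which describe homogeneous gases. The perturbation $Q=\gamma-\gamma_f$ solves
\begin{equation}\tag{$f$-NLH}\label{NLH}
i\partial_tQ=[-\Delta+w*\rho_Q,\,Q+\gamma_f],\qquad\rho_Q:=\rho(Q).
\end{equation}
Throughout, $d\ge3$, the distribution $w$ and the function $f$ are real, and
\begin{equation}\label{eq:wf}
\hat w\in L^\infty,\qquad\sum_{k\in\Z^d}\|f\|_{L^\infty(k+[0,1]^d)}<\infty.
\end{equation}
This allows every finite measure $w$, and Fermi gases at zero or positive temperature. The linear response of the gas is the operator
\[
\CL_1g(t):=\rho\Big(i\int_0^tU(t-s)[w*g(s),\gamma_f]U(s-t)\,ds\Big).
\]
We call $\gamma_f$ \emph{linearly stable} if $1+\CL_1$ is bounded and invertible on $L^2(\R_+\times\R^d)$. Sufficient conditions can be found in \cite{LS2,Had,BHS}.

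Lewin and Sabin formulated \eqref{NLH} in \cite{LS1} and proved scattering for $d=2$ in \cite{LS2}. Chen, Hong and Pavlovi\'c \cite{CHP} treated $d\ge3$, with regularity above $\frac d2-1$ and restrictions on $\hat w$. Collot and de Suzzoni \cite{CS} reached the regularity $\frac d2-1$ in a formulation by random fields. Hadama \cite{Had}, for $d=3$, and Borie, Hadama and Sabin \cite{BHS}, for $d\ge3$, allowed singular $w$ and proved scattering when $\jb\nabla^{d/2-1}Q(0)\jb\nabla^{d/2-1}$ is small in $\FS^{2d/(d+1)}$. For the delta interaction, this regularity is critical for the scaling.

\subsection{Randomization for compact operators}
Random data have been used to go below the critical regularity since the works of Bourgain \cite{Bou} and Burq and Tzvetkov \cite{BT}. On $\R^d$ the usual procedure is the Wiener randomization; see \cite{BOP,BOP2,CFU}. Hadama and Yamamoto \cite{HY} adapted it to operators as follows.

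Let $(g_n)_{n\ge1}$ and $(h_k)_{k\in\Z^d}$ be independent, real, \emph{symmetric} random variables whose $L^q$ norms are at most $C\sqrt q$ for all $q\ge2$. Gaussian and Rademacher variables are examples. Let $\Pi_k$ be the Fourier projection onto $k+[0,1)^d$, and let $\CR:=\sum_kh_k\Pi_k$.

\begin{definition}[Full randomization; \cite{HY}]
Let $Q_0=\sum_na_n\kb{u_n}{u_n}\in\FS^2$, with $a_n$ real and $(u_n)$ orthonormal. We set
\[
\Qr:=\sum_{n\ge1}a_ng_n\kb{\CR u_n}{\CR u_n}.
\]
\end{definition}

This series is an $L^2$-bounded martingale in $\FS^2$, so it converges almost surely. With Rademacher variables, the randomization improves neither the regularity nor the Schatten exponent \cite{HY}. Nevertheless, the free density of $\Qr$ belongs to $L^2_{t,x}$, and the linearized equation scatters almost surely \cite[Theorems 1.7 and 1.21]{HY}. The nonlinear scattering problem is posed in \cite[Remark 1.22]{HY}. \emph{The purpose of this paper is to solve it for $d\ge3$, without giving up any regularity or Schatten summability.}

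\subsection{Notations}
Time runs over $J=[0,T)$ with $0<T\le\infty$, and $T_*:=\min(T,1)$. Constants are uniform in $T$. We write $\jb m:=1+|m|$. The \emph{spectrum} of a function is the support of its Fourier transform in $x$. On $J\times\R^d$ we use the spaces
\begin{gather*}
H:=L^2_{t,x},\qquad Y:=L^2_t(L^2_x\cap L^d_x),\qquad W:=L^4_t(L^4_x\cap L^{2d}_x),\\
\CS:=L^4_tL^{2d/(d-1)}_x,\qquad\CN:=\CS^*=L^{4/3}_tL_x^{2d/(d+1)}.
\end{gather*}
Let $\CI F:=-i\int_0^tU(t-s)F(s)\,ds$. The symbol $\CI^\pm$ stands for $\CI$ or its adjoint $\CI^*$. For real $V\in Y$, we denote by $U_V(t)$ the unitary propagator of $-\Delta+V$.

Let $e_\eta:=e^{i(\eta\cdot x-|\eta|^2t)}$. We view $e=(e_\eta)_{\eta\in\R^d}$ as a function with values in $\fh:=L^2(|f(\eta)|\,d\eta)$. The spaces above keep their names for $\fh$-valued functions, the norm of $\fh$ being taken first. We put
\[
\jb{a,b}_f:=(2\pi)^{-d}\int f(\eta)\,\overline{a_\eta}\,b_\eta\,d\eta .
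\]
Let $v[V]$ be the solution of $v=\CI(Ve+Vv)$, so that $e+v[V]$ is the evolution of the plane waves in the potential $V$. As we check in Section \ref{sec:scat},
\begin{equation}\label{eq:bgdens}
\rho(U_V\gamma_fU_V^*-\gamma_f)=2\operatorname{Re}\jb{e,v}_f+\jb{v,v}_f,\qquad v=v[V].
\end{equation}

\subsection{Main results}
A Hilbert--Schmidt operator has no density in general. As in \cite{HY}, we define the density by summing over the eigenfunctions. Fix integers $0=n_0<n_1<\cdots$ with $\sum_{n>n_j}a_n^2\le64^{-j}\sum_na_n^2$, and let $B_j:=\{n:n_j<n\le n_{j+1}\}$.

\begin{definition}\label{def:sol}
We say that $Q(t):=U_V(t)(\gamma_f+\Qr)U_V(t)^*-\gamma_f$ is a \emph{solution} of \eqref{NLH} with potential $V$ if the following conditions hold. The function $V\in Y$ is real. We have $v[V]\in W$, and $U_V\CR u_n\in W$ whenever $a_ng_n\ne0$. The limit
\[
\rho_Q:=\lim_{j\to\infty}\sum_{n\le n_j}a_ng_n|U_V\CR u_n|^2+\rho(U_V\gamma_fU_V^*-\gamma_f)
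\]
exists in $H$, and $V=w*\rho_Q$. The same definition applies to the partial sums of $\Qr$.
\end{definition}

\subsubsection{Scattering for the nonlinear equation}
\begin{theorem}\label{th:main}
Let $d\ge3$ and $T=\infty$. Assume \eqref{eq:wf}, and let $\gamma_f$ be linearly stable. There are $C,c>0$ such that, for every self-adjoint $Q_0\in\FS^2$, the following hold outside an event of probability at most $C\exp(-\|Q_0\|_{\FS^2}^{-c})$.
\begin{enumerate}
\item For every $j$, the equation \eqref{NLH} with the finite-rank datum $\sum_{n\le n_j}a_ng_n\kb{\CR u_n}{\CR u_n}$ has a unique solution. Let $V^{[j]}$ be its potential.
\item The sequence $V^{[j]}$ converges in $Y$. Its limit is the potential of a solution $Q\in C(J;\FS^2)$ with $Q(0)=\Qr$ and $\rho_Q\in L^2_{t,x}$.
\item There is $Q_+\in\FS^{2d/(d-1)}$ such that $U(-t)Q(t)U(t)\to Q_+$ in $\FS^{2d/(d-1)}$ as $t\to\infty$.
\end{enumerate}
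\end{theorem}

\begin{remark}
The table compares the data admitted by the scattering results for $d\ge3$.
\begin{center}
\begin{tabular}{|l|l|c|c|}\hline
 &Setting&Regularity&Schatten exponent\\\hline
\cite{CHP}&nonlinear, deterministic, $\hat w(0)=0$&$>\frac d2-1$&$2$\\\hline
\cite{Had,BHS}&nonlinear, deterministic&$\frac d2-1$&$\frac{2d}{d+1}$\\\hline
\cite{HY}&linearized, randomized&$0$&$2$\\\hline
Theorem \ref{th:main}&nonlinear, randomized&$0$&$2$\\\hline
\end{tabular}
\end{center}
\end{remark}

\begin{remark}[Optimality]
Beyond either exponent, even the free density fails to lie in $H$. Take Rademacher variables and $\phi=\Pi_0\phi\ne0$. If the $u_n$ are orthonormal translates of one such function, then $|U\CR u_n|^2=|Uu_n|^2$ has a norm in $H$ that does not depend on $n$. For $a\notin\ell^2$, the Paley--Zygmund inequality and the zero-one law show that $\sum a_ng_n|Uu_n|^2$ diverges almost surely along any given subsequence. Next, $u=\sum_jj\,e^{i2^jx_1}\phi$ lies in $H^s$ for all $s<0$. The norms $\|\Pi_kU\CR u\|_{L^4_{t,x}}$ are unbounded in $k$, so $|U\CR u|^2\notin H$.
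\end{remark}

\subsubsection{Local solutions for large data}
Neither smallness nor stability is needed on a short interval.

\begin{theorem}\label{th:local}
Let $d\ge3$ and assume \eqref{eq:wf}. There are $T_0,C,c,\delta>0$ such that, for $T\le T_0$ and every self-adjoint $Q_0\in\FS^2$, the assertions (1) and (2) of Theorem \ref{th:main} hold on $[0,T)$ outside an event of probability at most $C\exp(-(T^\delta\|Q_0\|_{\FS^2})^{-c})$. In particular, a local solution exists almost surely.
\end{theorem}

\begin{remark}
The local results of \cite{HY} cover all of $\FS^2$ only for $d\le2$. For $d=3$, they require $w\in L^1\cap L^\infty$ and a Schatten exponent at most $\frac32$.
\end{remark}

\begin{remark}
Our hypotheses are stronger than those of the linear theorem in \cite{HY} in three respects. The random variables are symmetric, the case $d=2$ is excluded, and \eqref{eq:wf} is not implied by the assumption made there on $f$. For data of infinite rank, we identify the solution as the limit of the unique finite-rank solutions. We do not claim uniqueness among all solutions in the sense of Definition \ref{def:sol}.
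\end{remark}

\subsection{Strategy of the proof}
The usual method subtracts finitely many Picard terms and solves for a smoother remainder. Already for rank-one data and $f=0$, this method needs regularity above $\max(\frac{d-3}4,\frac{d-4}2)$; see \cite{CFU}. We sum the whole Picard series for $V$ instead.

In Section \ref{sec:det}, we estimate the multilinear terms with a loss $R^C$ when the potentials have spectra in balls of radius $R$. Terms with more than $d$ potentials are controlled by the Hilbert--Schmidt norm of the datum. For the shorter terms, we show that their kernels lie in a Schatten class, where the variables $g_n$ can be summed in $\ell^2$.

In Sections \ref{sec:prob} and \ref{sec:ind}, we remove the loss by induction on a scale $K$. We partition frequency space into cubes of side $K$ and start from the block-diagonal part of the datum. Changing the signs of the $h_k$ on whole cubes changes neither this part nor the law of the datum. It therefore supplies fresh randomness for the off-diagonal blocks. These blocks have a small effect, because waves of distant frequencies interact weakly. A Taylor polynomial in them solves the equation up to any prescribed power of $1/K$, and this beats the loss. To correct the error we need the linearized operator to be small, so we include it among the unknowns.

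Several ideas come from earlier work. Conditioning on coarser scales appears in \cite{Bri,DNY}, and regarding a random kernel as an operator between two groups of variables is taken from \cite{DNY}. The scales and shrinking radii are those of Nash--Moser schemes. Randomly shifted grids come from \cite{NTV}. The description of $\gamma_f$ by plane waves follows \cite{CS}, the Hilbert--Schmidt bound in Lemma \ref{lem:basic} follows \cite{CHP}, and the factorization of time-ordered products follows \cite{Had,BHS}.

\section{Multilinear estimates in Schatten classes}\label{sec:det}
\subsection{Basic tools}
By the Strichartz estimates, $U$ maps $L^2$, and $\CI^\pm$ maps $\CN+L^1_tL^2_x$, into $\CS\cap L^\infty_tL^2_x$. H\"older's inequality gives
\begin{equation}\label{eq:prod}
Y\cdot\CS\subset\CN,\qquad H\cdot W\subset\CN,\qquad W\cdot(\CS+W)\subset H.
\end{equation}
For spectra in a ball of radius $R\ge1$, Bernstein's inequality gives
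\begin{equation}\label{eq:bern}
\|V\|_Y\ls R^d\|V\|_H,\qquad\|u\|_W\ls R^d\|u\|_\CS.
\end{equation}
These facts extend to $\fh$-valued functions.

We use two results on restricting a time integral to $s<t$ or $s>t$. This operation preserves boundedness from $L^a_t$ to $L^b_t$, with values in Banach spaces, if $a<b$ (Christ--Kiselev \cite{CK}). It is also bounded on $\FS^\alpha(H)$ for $1<\alpha<\infty$ (Gohberg--Kre\u{\i}n \cite{GK}).

Let $\CV(\psi):=\int_JU(-t)\psi(t)U(t)\,dt$. A \emph{wave} is a function $a=U\phi$ or $a=\CI^\pm F$, and we write $\|a\|_*$ for $\|\phi\|_{L^2}$ or $\|F\|_\CN$, respectively.

\begin{lemma}\label{lem:basic}
Let $P$ be the Fourier projection onto any ball of radius $R\ge1$.
\begin{enumerate}
\item If $A,B$ are functions of norm one in $L^4_tL^{2d}_x$, then $\|AU\|_{\FS^{4d}(L^2\to H)}\ls1$ and $\|A\CI^\pm B\|_{\FS^{2d}(H)}\ls1$.
\item If $R\ls1$, then $\|\rho(UPAPU^*)\|_H\ls\|A\|_{\FS^{2d/(d+1)}}$ and $\|P\CV(\psi)P\|_{\FS^{2d/(d-1)}}\ls\|\psi\|_H$.
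\item If $\psi$ has spectrum in $\{|\xi|\ge\lambda\}$, then $\|\CV(\psi)P\|_{\FS^2}\ls R^d\lambda^{-1/2}\|\psi\|_H$. Moreover, for waves $a=Pa$ and $b$,
\[
\Big|\iint\psi\,a\,\bar b\Big|\ls R^d\lambda^{-1/2}\|\psi\|_H\|a\|_*\|b\|_*.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dual of Theorem \ref{th:FLLS} with $p=2$ is $\|\CV(|A|^2)\|_{\FS^{2d}}\ls1$, which is the first bound. Hence $(AU)(\bar BU)^*\in\FS^{2d}(H)$, and the Gohberg--Kre\u{\i}n theorem gives the second.

(2) Interpolate Theorem \ref{th:FLLS} at $p=q=1+\frac2d$ with $\|\rho(PAP)\|_{L^\infty}\ls\|A\|_{\FS^\infty}$. The second bound is dual to the first.

(3) Let $\tilde\psi$ be the space-time Fourier transform. Up to a constant, $\CV(\psi)$ has the kernel $\tilde\psi(|\eta|^2-|\eta+\xi|^2,\xi)$ from the frequency $\eta$ to the frequency $\eta+\xi$. The integral of its squared modulus over $\eta$ in the ball is $\ls R^{d-1}|\xi|^{-1}\|\tilde\psi(\cdot,\xi)\|_{L^2}^2$. This proves the first bound, and the second for free waves. Equivalently, the part of $a\bar b$ with $|\xi|\ge\lambda$ is bounded in $L^2_tL^2_x$. Since $\frac43<2$, we may apply the Christ--Kiselev lemma to $a$ and then to $b$.
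\end{proof}

\subsection{Key estimate}
A trace class operator $A$ \emph{lies on the diagonal} $m\in\Z^d$ if $A=\sum_k\Pi_kA\Pi_{k-m}$. An \emph{atom} is an operator $\kb u{u'}$ with unit vectors $u=\Pi_ku$ and $u'=\Pi_lu'$. It lies on the diagonal $k-l$. Every $A$ on the diagonal $m$ is a combination of atoms on that diagonal, with coefficients of $\ell^1$ norm $\|A\|_{\FS^1}$.

For $\CI_1,\dots,\CI_{N-1}\in\{\CI,\CI^*\}$, we define the \emph{loop} of length $N$ by
\[
\CO(\phi_1,\dots,\phi_N;\kb u{u'}):=\iint\overline{Uu'}\;\phi_N\CI_{N-1}\phi_{N-1}\cdots\CI_1\phi_1\,Uu\;dx\,dt,
\]
and extend it linearly to $A$. If $A$ lies on the diagonal $m$, the loop vanishes unless the sum of the spectra of the $\phi_t$ meets $-m+[-1,1]^d$.

Let $2\le N\le d$ and $\vec m=(m_1,\dots,m_N)\in(\Z^d)^N$. For an atom as above, put $k_t:=k+m_1+\dots+m_t$. Fix $\chi\in C_c^\infty$ equal to one on $[-2d,2d]^d$, and let $\Gamma_t$ be the convolution kernel of $\CI_t\chi(-i\nabla-k_t)$. For $z_t\in J\times\R^d$, define
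\[
\Theta_{\vec m}(z_1,\dots,z_N):=\overline{Uu'}(z_N)\prod_{t=1}^{N-1}\Gamma_t(z_{t+1}-z_t)\;Uu(z_1)
\]
if $|k_N-l|_\infty\le d+1$, and $\Theta_{\vec m}:=0$ otherwise. Extend this linearly to $A$. Then
\begin{equation}\label{eq:kernel}
\CO(\phi_1,\dots,\phi_N;A)=\sum_{\vec m}\int\Theta_{\vec m}(A)\prod_t(\Pi_{m_t}\phi_t)(z_t)\,dz.
\end{equation}
For $1\le s<N$, let $\Theta^s_{\vec m}$ be the operator with this kernel from $L^2(dz_1\cdots dz_s)$ to $L^2(dz_{s+1}\cdots dz_N)$.

Set $\delta:=\frac1{200d}$ and $p:=400d^3$. For $A$ on the diagonal $m$, define
\[
\|A\|_\DD^2:=\Big(\frac{T_*}{\jb m}\Big)^{2\delta}\|A\|_{\FS^2}^2+\|\rho(UAU^*)\|_H^2+\sum\Big(\sum_{\vec m}\|\Theta^s_{\vec m}(A)\|_{\FS^p}^p\Big)^{2/p}.
\]
The outer sum is over the finitely many choices of $2\le N\le d$, of $s$, and of the $\CI_t$.

\begin{lemma}[Key estimate]\label{lem:key}
\begin{enumerate}
\item An atom on the diagonal $m$ satisfies $\|A\|_\DD\ls(T_*/\jb m)^\delta$.
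\item Let $N\ge2$ and $s<s'$, and let $A$ lie on one diagonal. Fix the potentials $\phi_t$ for $t\ne s,s'$, with spectra in balls whose radii have sum at most $R$, where $R\ge1$. Write $\CO=\iint\phi_{s'}\,\mathsf M\phi_s$. Then
\[
\|\mathsf M\|_{\FS^p(H)}\le C^NR^C\|A\|_\DD\prod_{t\ne s,s'}\|\phi_t\|_Y.
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{lem:key}}
\subsubsection{Estimate for atoms}
The first term of the norm is as claimed. The second is $\|Uu\overline{Uu'}\|_H$, which is $\ls\min(T_*,\jb m^{-1})^{1/2}$ by the Bernstein and Strichartz inequalities and Lemma \ref{lem:basic}(3). For the third, put $\jb{\vec m}:=1+\max|m_t|$. We have $\jb{\vec m}\gtrsim\jb m$ when $\Theta_{\vec m}\ne0$, and $\delta p>dN$. So it suffices to prove
\begin{equation}\label{eq:theta}
\|\Theta^s_{\vec m}\|_{\FS^{16d}}\ls(T_*/\jb{\vec m})^{2\delta}.
\end{equation}

Restrict each $\Gamma_t(r,x)$ to $\lambda_t\le1+|r|<2\lambda_t$ with $\lambda_t$ dyadic. Keep the notation $\Gamma_t$ for the restricted kernel, and call the resulting operator $\Theta$. By stationary phase,
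\[
\kappa_t(r,x):=|\Gamma_t(r,x)|^2\ls\lambda_t^{-d}\jb{(x-2k_tr)/\lambda_t}^{-2d}.
\]
By Young's inequality, convolution with $\kappa_t$ therefore maps $L^a_tL^b_x$ to $L^a_tL^{\tilde b}_x$ with norm $\ls\lambda_t^{1-d/b+d/\tilde b}$, for $\tilde b\ge b$.

We first bound the operator norm. Let $\Omega^2:=\kappa_{s-1}*\dots*\kappa_1*|Uu|^2$. Define $\Omega'^2$ likewise from $|Uu'|^2$ and the reflections of $\kappa_{s+1},\dots,\kappa_{N-1}$. The Cauchy--Schwarz inequality in the variables other than $z_s,z_{s+1}$ shows that $\|\Theta\|$ is at most the norm of $\psi\mapsto\Omega'\,\Gamma_s*(\Omega\psi)$ on $H$.

The Strichartz and Bernstein inequalities bound $|Uu|^2$ in $L^a_tL^b_x$ whenever $a>1$ and $\frac2a+\frac db\le d$. Let each convolution lower $d/b$ by $1+\frac1{4d}$, which gains $\lambda_t^{-1/(4d)}$. We can then end in $L^{8/3}_tL^d_x$ after at most $d-2$ convolutions, and in $L^{8/7}_tL^d_x$ after at most $d-3$ convolutions. The functions $\Omega^2$ and $\Omega'^2$ contain $N-2\le d-2$ convolutions in total, so one of them contains at most $d-3$. Thus one is bounded in $L^{8/7}_tL^d_x$ and the other in $L^{8/3}_tL^d_x$.

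At each fixed time, $\Gamma_s$ maps $L^{2d/(d+1)}_x$ to $L^{2d/(d-1)}_x$ with norm $\ls\lambda_s^{-1/2}$, by the dispersive estimate. Young's inequality in time costs $\lambda_s^{1-\frac7{16}-\frac3{16}}=\lambda_s^{3/8}$. Hence
\begin{equation}\label{eq:op}
\|\Theta\|_{\FS^\infty}\ls\prod_t\lambda_t^{-1/(8d)}.
\end{equation}

For the Hilbert--Schmidt norm, we have
\[
\|\Theta\|_{\FS^2}^2\le\int_{J\times\R^d}|Uu'|^2\;\kappa_{N-1}*\dots*\kappa_1*(1_J|Uu|^2).
\]
Here $\|\kappa_t\|_{L^1}\ls\lambda_t$, and $|Uu|^2$ and $|Uu'|^2$ have norms $\ls T_*^{1/2}$ in $H$. If $\jb{\vec m}$ is large, then for some $1\le t<N$ the point $k_t$ is at distance $\gtrsim\jb{\vec m}$ from $k$ or from $l$. By symmetry, suppose it is far from $k$. After a Galilean transformation and a rotation, we may assume that $k_t=0$ and that $|\xi_1|\gtrsim\jb{\vec m}$ on the spectrum of $u$. The local smoothing estimate
\[
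\sup_{x_1}\iint|Uu|^2\,dx'\,dt\ls\jb{\vec m}^{-1}
\]
gives $\|\kappa_t*|Uu|^2\|_{L^\infty_{t,x}}\ls\lambda_t\jb{\vec m}^{-1}$. The norm of the same function in $L^{1+2/d}_{t,x}$ is $\ls\lambda_t$. Since $d\ge3$, its norm in $L^2_{t,x}$ is $\ls\lambda_t\jb{\vec m}^{-1/6}$. Convolutions commute, so in all cases
\begin{equation}\label{eq:hs}
\|\Theta\|_{\FS^2}\ls(T_*/\jb{\vec m})^{1/12}\prod_t\lambda_t^{1/2}.
\end{equation}

Now use $\|\Theta\|_{\FS^{16d}}\le\|\Theta\|_{\FS^2}^{1/(8d)}\|\Theta\|_{\FS^\infty}^{1-1/(8d)}$. By \eqref{eq:op} and \eqref{eq:hs}, the resulting power of each $\lambda_t$ is negative. Summing over the $\lambda_t$ proves \eqref{eq:theta}, and hence (1).

\subsubsection{Estimate for short loops}
Let $N\le d$. In \eqref{eq:kernel}, fix $m_t$ for $t\ne s,s'$. There are $\ls R^{d^2}$ choices. Testing $\Theta^s_{\vec m}$ against the fixed potentials gives an operator on $H$ whose $\FS^p$ norm is at most $\|\Theta^s_{\vec m}\|_{\FS^p}\prod\|\phi_t\|_H$. The vector $m_s+m_{s'}$ takes only $O(1)$ values. For each of them, the operators with different $m_s$ have orthogonal initial spaces and orthogonal ranges. Their $\FS^p$ norms therefore add in $\ell^p$, and (2) follows.

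\subsubsection{Estimate for long loops}
Let $N\ge d+1$, normalize $\|\phi_t\|_Y=1$, and let $A$ lie on the diagonal $m$. We claim that, up to factors $C^NR^C$,
\begin{equation}\label{eq:three}
\|\mathsf M\|_{\FS^{2d}}\ls\|A\|_{\FS^1},\qquad
\|\mathsf M\|_{\FS^\infty}\ls(T_*/\jb m)^{1/4}\|A\|_{\FS^1},\qquad
\|\mathsf M\|_{\FS^\infty}\ls\|A\|_{\FS^{2d/(d-1)}}.
\end{equation}
For the first two bounds we may assume that $A$ is an atom.

We have $\mathsf M=\bar b\,\CI_{s'-1}\phi_{s'-1}\cdots\phi_{s+1}\CI_s\,a$, where $a$ and $b$ are the waves at the two ends of the loop. Their spectra lie in balls of radius $CR$, so \eqref{eq:prod} and \eqref{eq:bern} bound them in $W$. Write each inner potential as a product of two functions of modulus $|\phi_t|^{1/2}\in L^4_tL^{2d}_x$. Lemma \ref{lem:basic}(1) gives the first bound.

The operator $\mathsf M$ shifts frequencies by a fixed vector, up to an error $CR$. By almost orthogonality and \eqref{eq:bern}, it suffices for the other two bounds to estimate $\CO$ when $\phi_s$ and $\phi_{s'}$ also have norm one in $Y$ and spectra in balls of radius $CR$.

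For any $t$ we can write $\CO=\iint\phi_ta\bar b$, with waves $a,b$ that are localized in such balls and satisfy $\|a\|_*\|b\|_*\le C^N$. Taking $t=1$ and using $a\in L^\infty_{t,x}$, $b\in L^\infty_tL^2_x$ gives $|\CO|\le C^NT^{1/2}$. Also $|\CO|\le C^N$ by \eqref{eq:prod}. If $|m|\gg NR$ and $\CO\ne0$, then some $\phi_t$ has spectrum in $\{|\xi|\ge|m|/(4N)\}$, and Lemma \ref{lem:basic}(3) applies. In either case $|\CO|\le C^NR^C\jb m^{-1/2}$. A geometric mean gives the second bound.

Finally, $\CO=\operatorname{Tr}(A\,U^*\phi_N\CI_{N-1}\cdots\CI_1\phi_1U)$. After splitting the potentials as before, the operator multiplying $A$ has two factors in $\FS^{4d}$ and $N-1$ factors in $\FS^{2d}$. Since $N\ge d+1$, it lies in $\FS^{2d/(d+1)}$. This proves the third bound.

The first two bounds in \eqref{eq:three} give a bound from $\FS^1$ to $\FS^{4d}$ with the factor $(T_*/\jb m)^{1/8}$. The projection onto the diagonal $m$ is a contraction on every Schatten class, so we can interpolate this with the third bound. We obtain a bound from $\FS^2$ to $\FS^{4d(d+1)}\subset\FS^p$ with the factor $(T_*/\jb m)^{1/(8d+8)}$. This proves (2). \qed

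\subsection{Estimates for the background}
\begin{lemma}\label{lem:bg}
Split $\psi=\psi^{\rm lo}+\psi^{\rm hi}$ at $|\xi|=1$. Then
\[
\|\CI^\pm(\psi^{\rm hi}e)\|_\CS+\|\CI^\pm(\psi^{\rm lo}e)\|_W+\|\CV(\psi)\gamma_{|f|}^{1/2}\|_{\FS^{2d/(d-1)}}\ls\|\psi\|_H.
\]
Moreover, $\|\jb{e,\CI(\psi b)}_f\|_H\ls\min\big(\|\psi\|_H\|b\|_W,\ \|\psi\|_Y\|b\|_{\CS+W}\big)$.
\end{lemma}

\begin{proof}
We have $\gamma_{|f|}\le\sum_kf_k\Pi_k$ with $(f_k)\in\ell^1$. Lemma \ref{lem:basic}(3) then bounds $\CV(\psi^{\rm hi})\gamma_{|f|}^{1/2}$ in $\FS^2$. Equivalently, $\int_JU(-s)(\psi^{\rm hi}e)\,ds$ is bounded in $L^2_x(\fh)$. The Strichartz estimate and the Christ--Kiselev lemma give the first bound.

Let $\CV:=\CV(\psi^{\rm lo})$. The operator $\CV\Pi_k\CV^*$ is localized on both sides to a ball of radius $O(1)$. By Lemma \ref{lem:basic}(2), its norm in $\FS^{d/(d-1)}$ is $\ls\|\psi\|_H^2$. Summing in $k$ completes the third bound. Since $d\ge3$, we have $\frac d{d-1}\le\frac{2d}{d+1}$, and a second use of Lemma \ref{lem:basic}(2) gives
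\[
\Big\|\int_JU(t-s)(\psi^{\rm lo}e)\,ds\Big\|_{L^4_{t,x}}^2\ls\sum_kf_k\|\rho(U\CV\Pi_k\CV^*U^*)\|_H\ls\|\psi\|_H^2.
\]
The Christ--Kiselev lemma bounds $\CI^\pm(\psi^{\rm lo}e)$ in $L^4_{t,x}$. Each $\overline{e_\eta}\,\CI^\pm(\psi^{\rm lo}e_\eta)$ has spectrum in the unit ball, so Bernstein's inequality gives the bound in $W$.

For the last assertion, test against $\phi\in H$. The result is $\iint\psi\jb{\CI^*(\bar\phi e),b}_f$, where $\CI^*(\bar\phi e)\in\CS+W$. Now use \eqref{eq:prod}.
\end{proof}

\subsection{The equation for the potential}
Let $\CK g:=w*(1+\CL_1)^{-1}g$. It is bounded on $H$ under the assumptions of Theorem \ref{th:main}. For finite $T$, the bound $\|\CI(\psi e)\|_{L^\infty_tL^2_x}\ls\|\psi\|_{L^1_tL^2_x}$ gives $\|\CL_1\|\ls T$. So $\CK$ is also uniformly bounded for $T\le T_0$. It commutes with spatial translations and hence preserves spectra.

We allow complex $V$, and we understand the following expressions as power series in $V$:
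\begin{gather*}
U_V=\sum_{N\ge0}(\CI V)^NU,\qquad\rho[V,A]:=\rho(U_VAU_{\bar V}^*),\qquad v:=v[V]=\sum_{N\ge1}(\CI V)^Ne,\qquad v':=v[\bar V],\\
\mathcal B[V]:=\jb{e,\CI(Vv)}_f+\jb{\CI(\bar Vv'),e}_f+\jb{v',v}_f.
\end{gather*}
For real $V=w*g$, the density \eqref{eq:bgdens} equals $-\CL_1g+\mathcal B[V]$. Thus \eqref{NLH} with datum $A$ amounts to
\begin{equation}\label{eq:fix}
V=F(V,A):=\CK\big(\rho[V,A]+\mathcal B[V]\big).
\end{equation}

We need to keep track of the individual summands of the datum. A \emph{datum} is therefore a sequence $\bA=(A_n)_{n\ge1}$. We put $A_S:=\sum_{n\in S}A_n$ and $A:=\sum_jA_{B_j}$. Let $S$ run over the singletons, with weight $\varpi_S=1$, and over the blocks $B_j$, with weight $\varpi_S=2^j$. Define
\[
\|\bA\|_\bD:=\sum_{m\in\Z^d}\Big(\sum_S\varpi_S^2\|A_{S,m}\|_\DD^2\Big)^{1/2},
\]
where $A_{S,m}$ is the part of $A_S$ on the diagonal $m$. The space $\bD$ is the completion of the finite sequences of trace class operators on finitely many diagonals. The spectrum of a datum is the union of the cubes $m+[-1,1]^d$ over the diagonals that it occupies. We write $F(V,\bA):=F(V,A)$, and we add the auxiliary unknown
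\[
G(V,\bA):=\Big(D_V\rho[V,A],\ v,\ \overline{v'},\ (\varpi_S\,\rho[V,A_S])_S\Big)\in Z:=\FS^p(H)\oplus W\oplus W\oplus\ell^2(Y).
\]
Put $\bF:=(F,G)$ and $\bY:=Y\oplus Z$.

\begin{proposition}\label{prop:F}
The series $\bF$ is a sum of terms that are $N$-linear in $V$ and of degree $0$ or $1$ in $\bA$. The terms without $\bA$ have $N\ge2$ in $F$ and $N\ge1$ in $G$. Moreover, the following hold for some $C_0\ge1$.
\begin{enumerate}
\item The spectrum of a term of $F$ lies in the sum of the spectra of its arguments.
\item Suppose that $V_1,\dots,V_N$ have spectra in balls whose radii have sum at most $R$, where $R\ge1$. Then the $N$-linear part of $\bF$ is bounded in $\bY$ by $C_0^{N+1}R^{C_0}\prod\|V_t\|_Y$, times $\|\bA\|_\bD$ for the part that contains $\bA$.
\item We have $D_VF(V,\bA)=\Lambda(V,G(V,\bA))$. Here $\Lambda$ is a power series on $\bY$ with values in the bounded operators on $H$. It has no constant term, and its $N$-linear part has norm at most $C_0^N$.
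\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1) holds because $\CI$ and $\CK$ preserve spectra.

The $N$-linear part of $\rho[V,A]$, tested against a function, is a sum of $N+1$ loops of length $N+1$. Lemma \ref{lem:key}(2) bounds its derivative in $\FS^p(H)$, and hence bounds the term itself in $H$ when $N\ge1$. For $N=0$ we use the definition of $\DD$. On each diagonal, \eqref{eq:bern} turns these bounds into bounds in $Y$.

By Lemma \ref{lem:bg} and \eqref{eq:prod}, the $N$-linear part of $v$ is bounded by $C^N\prod\|V_t\|_Y$ in $\CS+W$. After multiplication by $\overline{e_\eta}$, its component in $\CS$ has spectrum in a ball of radius $R$ that does not depend on $\eta$. One use of \eqref{eq:bern} bounds it in $W$. The terms of $\mathcal B$ are then bounded by Lemma \ref{lem:bg}, \eqref{eq:prod} and \eqref{eq:bern}. This proves (2).

For (3), the derivative of $v$ in the direction $\psi$ is
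\[
\dot v=\sum_{N\ge0}(\CI V)^N\CI(\psi e+\psi v).
\]
This is a power series in $(V,v)\in Y\oplus W$ with values in the bounded maps $H\to\CS+W$. The derivative of $\mathcal B$ is $\jb{e,\CI(\psi v+V\dot v)}_f+\jb{v',\dot v}_f$ plus the two conjugate expressions. By Lemma \ref{lem:bg} and \eqref{eq:prod}, it is a power series in $(V,v,\overline{v'})$ with values in the bounded operators on $H$, and it has no constant term. The remaining part of $D_VF$ is $\CK$ composed with the first component of $G$.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}
\subsection{Basic tools}
A Banach space is \emph{2-smooth} if $\|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2C\|y\|^2$ for some $C$. For $2\le q<\infty$, the class $\FS^q$ is 2-smooth \cite{BCL}, and so is $L^q(E)$ when $E$ is \cite{Fig}. The property passes to subspaces and finite $\ell^2$ sums. Taking $\ell^2$ sums for the norms of intersections, we see that $\bY$ is 2-smooth. So is the space of data on any one diagonal, with a uniform constant.

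\begin{lemma}\label{lem:chaos}
Let $E$ be 2-smooth, let $\epsilon_s$ be independent uniform signs, and let $q\ge2$.
\begin{enumerate}
\item For $x_S\in E$ indexed by sets of cardinality $n$,
\[
\Big\|\sum_Sx_S\prod_{s\in S}\epsilon_s\Big\|_{L^q(E)}\le(Cq)^{n/2}\Big(\sum_S\|x_S\|^2\Big)^{1/2}.
\]
\item Let $y^1,\dots,y^\nu$ be nonnegative matrices with zero diagonals. If $\|x(s_1,s_1',\dots,s_\nu,s_\nu')\|\le\prod_ty^t(s_t,s_t')$, then
\[
\Big\|\sum x(s_1,s_1',\dots,s_\nu,s_\nu')\prod_t\epsilon_{s_t}\epsilon_{s_t'}\Big\|_{L^q(E)}\le C_\nu q^\nu\prod_t\|y^t\|_{\ell^2}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Averaging over one sign at a time bounds the second moment by $\sum C^{|S|}\|x_S\|^2$. The $L^q$ norm of a homogeneous Rademacher chaos of degree $n$ in a Banach space is at most $(q-1)^{n/2}$ times its $L^2$ norm \cite[Section 3.2]{PG}.

(2) Split the sum according to which of the $2\nu$ indices are equal. Each class of equal indices is one summation variable, and only the classes of odd size leave a sign. By (1), we have to bound the $\ell^2$ norm, in the odd variables, of the sum of $\prod y^t$ over the even variables. Test it against a nonnegative function in $\ell^2$. Since $s_t\ne s_t'$, every variable now occurs in at least two different factors. Applying the Cauchy--Schwarz inequality to one variable at a time bounds the sum by the product of the $\ell^2$ norms of the factors.
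\end{proof}

\subsection{Choice of the grids}
We may assume $Q_0\neq0$. Let $\ep:=T_*^\delta\|Q_0\|_{\FS^2}$ and $c_{n,k}:=\|\Pi_ku_n\|_{L^2}$. Define deterministic weights by
\[
y_{k,l}^2:=\jb{k-l}^{-2\delta}\|Q_0\|_{\FS^2}^{-2}\sum_j16^j\sum_{n\in B_j}a_n^2c_{n,k}^2c_{n,l}^2,\qquad y(E)^2:=\sum_{(k,l)\in E}y_{k,l}^2.
\]
The choice of the blocks gives $\sum\jb{k-l}^{2\delta}y_{k,l}^2\le2$.

Let $K_0$ be a large integer and $K_{\ell+1}:=K_\ell^2$. We consider nested partitions $\CP_\ell$ of $\Z^d$, each a translate of the standard partition into cubes of side $K_\ell$. The \emph{level} $\lev(k,l)$ is the least $\ell\ge0$ such that $k$ and $l$ lie in the same cube of $\CP_\ell$.

\begin{lemma}\label{lem:grid}
The partitions can be chosen so that $y(\{\lev>\ell\})^2\le CK_\ell^{-\delta}$ for all $\ell$.
\end{lemma}

\begin{proof}
Choose the translation of $\CP_0$ uniformly at random. Given $\CP_\ell$, choose that of $\CP_{\ell+1}$ uniformly among those that keep the partitions nested. Each translation is then uniform, and $\lev(k,l)>\ell$ has probability $\ls(\jb{k-l}/K_\ell)^{2\delta}$. Therefore $\sum_\ell K_\ell^\delta\,y(\{\lev>\ell\})^2$ has bounded expectation.
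\end{proof}

We fix such partitions. In particular, every pair with $y_{k,l}>0$ has finite level.

Let $L$ be a large integer, to be chosen in Section \ref{sec:ind}. At stage $\ell$, consider the pairs $(k,l)$ whose level $\lambda$ satisfies $\ell<\lambda\le\ell+L$. Call two pairs of the same level $\lambda$ equivalent if the ordered pairs of $\CP_\ell$-cubes that contain them differ by a simultaneous translation by a vector of $K_{\lambda+L-1}\Z^d$. Let $I_\ell$ be the set of equivalence classes $i$ with $y(i)>0$. The following properties are immediate.
\begin{itemize}
\item The set $I_\ell$ has at most $K_\ell^{C(L)}$ elements.
\item For each $i\in I_\ell$ there is $\xi_i\in\Z^d$ with $|k-l-\xi_i|_\infty<K_\ell$ for all $(k,l)\in i$.
\item Each $i\in I_\ell$ of level at least $\ell+2$ is contained in a unique class $\hat\imath\in I_{\ell+1}$.
\end{itemize}
Put $\sigma:=\delta/8$ and $y_i:=K_{\lev i}^\sigma\,y(i)$. By Lemma \ref{lem:grid},
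\begin{equation}\label{eq:y}
\sum_{i\in I_\ell,\ \lev i=\ell+1}y_i^2\le CK_\ell^{-4\sigma},\qquad\sum_{i\subset\hat\imath}y_i^2=y_{\hat\imath}^2.
\end{equation}

\subsection{Bounds for the datum}
For a set $E$ of pairs, let $\bQ_{j,E}$ be the datum whose $n$-th entry is
\[
a_ng_n\sum_{(k,l)\in E}h_kh_l\kb{\Pi_ku_n}{\Pi_lu_n}\quad\text{if }n\in B_j,
\]
and zero otherwise.

\begin{lemma}\label{lem:data}
If $K_0$ is large, then with probability at least $1-\exp(-K_\ell^{1/6})$,
\begin{equation}\label{eq:data}
\sum_j\|\bQ_{j,\{\lev\le\ell\}}\|_\bD+\sum_j\max_{i\in I_\ell}\frac{\|\bQ_{j,i}\|_\bD}{y(i)}\le\ep K_\ell^{d+1}.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $E$ lies on one diagonal $m\ne0$. Given the moduli of the random variables, $\bQ_{j,E}$ is a Rademacher chaos of degree three in which each set of signs occurs once. Lemma \ref{lem:chaos}(1), Lemma \ref{lem:key}(1) and Minkowski's inequality give
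\[
\|\bQ_{j,E}\|_{L^q(\bD)}\ls q^3\ep\,2^{-j}y(E).
\]
On the diagonal $m=0$, we use only the signs of the $g_n$, together with $\|\sum_kh_k^2c_{n,k}^2\|_{L^{2q}}\ls q$. This gives the bound $Cq^3\ep2^{-j}$.

Each set in \eqref{eq:data} meets $\ls K_\ell^d$ diagonals. Take $q=K_\ell^{1/6}$. The maximum over $I_\ell$ costs the factor $(\#I_\ell)^{1/q}\le2$. So the left side of \eqref{eq:data} has $L^q$ norm $\ls\ep K_\ell^{d+1/2}$, and Markov's inequality concludes the proof.
\end{proof}

\section{Convergence of the Picard series}\label{sec:ind}
\subsection{Preliminaries}
We use commuting formal variables $\tau=(\tau_j)_{j\ge0}$ and $X=(X_i)_{i\in I_\ell}$. A series with coefficients in a Banach space is written as
\[
u=\sum_{\beta\ne0}\sum_{b\ge0}\sum_{i_1,\dots,i_b}u_\beta(i_1,\dots,i_b)\,\tau^\beta X_{i_1}\cdots X_{i_b},
\]
with $u_\beta$ symmetric in its arguments. Its norm with radii $\varrho,r$ is
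\[
\|u\|_{\varrho,r}:=\sum_{\beta,b}\varrho^{|\beta|}r^b\max_{i_1,\dots,i_b}\|u_\beta(i_1,\dots,i_b)\|.
\]
The coefficients of a product are symmetrized tensor products. Hence any multilinear inequality that holds for the coefficients also holds for the series, with the same constant. We write $[u]_n$ for the part of $u$ with $|\beta|\le n$.

The datum at stage $\ell$ is the series
\[
\bQ^\ell:=\sum_j\tau_j\Big(\bQ_{j,\{\lev\le\ell\}}+\sum_{i\in I_\ell}X_i\,\frac{\bQ_{j,i}}{y_i}\Big).
\]
By the first assertion of Proposition \ref{prop:F}, the equation $\bu=\bF(V,\bQ^\ell)$ has a unique formal solution $\bu^\ell$, where $V$ denotes the first component of $\bu$. It is found by recursion on $|\beta|$. By Proposition \ref{prop:F}(1), the coefficient of $\tau^\beta X_{i_1}\cdots X_{i_b}$ in $V$ has spectrum in the ball with center $\sum\xi_{i_t}$ and radius $C|\beta|K_\ell$. We call a series with this property \emph{localized at scale $K_\ell$}. Under \eqref{eq:data}, the recursion and Proposition \ref{prop:F}(2) show that each $[\bu^\ell]_n$ has finite norm.

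Fix $\theta>0$ so small that $8C_0\theta\le1$ and that $\Lambda$ has norm at most $\frac12$ on every series of norm at most $3\theta$. Put
\[
\varrho_\ell:=1+2^{-\ell},\qquad r_\ell:=K_\ell^{-\sigma},\qquad\theta_\ell:=K_0^{-1}+3\sum_{j<\ell}K_j^{-\sigma/4}.
\]
If $K_0$ is large, then $\theta_\ell\le\theta$ for all $\ell$.

\begin{proposition}\label{prop:ind}
Let $\ep$ be small and $K_0:=\lfloor\ep^{-c_0}\rfloor$, where $c_0>0$ is a suitable constant. Outside an event of probability at most $C\exp(-\ep^{-c})$, the bound \eqref{eq:data} holds for all $\ell$, and so do
\begin{gather}
\|[\bu^\ell]_{K_\ell}\|_{\varrho_\ell,r_\ell}\le\theta_\ell,\label{eq:P}\\
\big\|\big([\bu^{\ell+1}]_{K_{\ell+1}}-[\bu^\ell]_{K_\ell}\big)\big|_{X=0}\big\|_{1,1}\le3K_\ell^{-\sigma/4}.\label{eq:cauchy}
\end{gather}
\end{proposition}

\subsection{Proof of Proposition \ref{prop:ind}}
Let $K:=K_\ell$. We work modulo the monomials with $|\beta|>K^2$. For series localized at scale $K^2$, Proposition \ref{prop:F}(2) and \eqref{eq:bern} apply with $R=CK^4$. Suppose that $V,E$ are such series with $Y$-norms at most $2\theta$, and that $\bQ,\bQ'$ have norms at most $K^{2d+4}$. Summing over $N$ gives
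\begin{equation}\label{eq:crude}
\begin{gathered}
\|\bF(V,\bQ)\|\le K^{C_1},\qquad\|\bF(V,\bQ)-\bF(V,\bQ')\|\le K^{C_1}\|\bQ-\bQ'\|,\\
\|E\|_Y+\|\bF(V+E,\bQ)-\bF(V,\bQ)\|\le K^{C_1}\|E\|_H,\\
\|F(V+E,\bQ)-F(V,\bQ)-D_VF(V,\bQ)E\|_H\le K^{C_1}\|E\|_H^2.
\end{gathered}
\end{equation}
The exponent $C_1\ge1$ does not depend on $L$ or on the radii. We now fix integers $L$ and $M$ with
\[
\sigma2^{L+1}\ge4C_1+2d+4,\qquad\sigma M/4\ge4C_1+1.
\]
The integer $K_0$ is taken large in terms of these constants.

\subsubsection{The first stage}
Assume \eqref{eq:data} for $\ell=0$. Then $\|\bQ^0\|_{2,r_0}\le2\ep K_0^{d+1}$. Since $F$ has no linear term without datum, the potential satisfies
\[
\|[V]_n\|\le K_0^{C}\big(\|\bQ^0\|+\|[V]_{n-1}\|^2\big)\qquad(n\le K_0)
\]
as long as $\|[V]_{n-1}\|\le\theta$. The second component of $[\bu^0]_{K_0}$ is then bounded by $K_0^C(\|\bQ^0\|+\|[V]_{K_0}\|)$. As $\ep\le K_0^{-1/c_0}$, induction on $n$ proves \eqref{eq:P} for $\ell=0$ if $c_0$ is small.

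\subsubsection{Estimate for the Taylor coefficients}
Let $\mu$ be one more formal variable. In $\bQ^\ell$ and $\bu^\ell$, substitute
\[
X_i\mapsto\mu y_i\quad\text{if }\lev i=\ell+1,\qquad X_i\mapsto\mu\frac{y_i}{y_{\hat\imath}}X_{\hat\imath}\quad\text{otherwise}.
\]
This gives a datum $\bQ_\mu$ and its formal solution $\sum_{\nu\ge0}\mu^\nu\bu_\nu$, which is localized at scale $K^2$. At $\mu=1$, the series $\bQ_\mu$ is $\bQ^{\ell+1}$ with the classes of level $\ell+L+1$ removed. We claim that the event where \eqref{eq:P} holds at stage $\ell$ but
\begin{equation}\label{eq:taylor}
\|[\bu_\nu]_K\|_{\varrho_\ell,r_{\ell+1}}\le K^{-\sigma\nu/2}\qquad(1\le\nu\le M)
\end{equation}
fails has probability at most $\exp(-K^{\sigma/4})$.

Let $s(k)$ be the class, modulo $K_{\ell+L}\Z^d$, of the $\CP_\ell$-cube that contains $k$. Take new independent signs $\epsilon_s$, and replace $h_k$ by $\epsilon_{s(k)}h_k$. By symmetry, this does not change the law of $(g,h)$. It leaves $\bQ_{j,\{\lev\le\ell\}}$ unchanged.

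For $i\in I_\ell$ of level $\lambda$, the number $K_{\ell+L}$ divides $K_{\lambda+L-1}$. So the pair $(s(k),s(l))$ is the same for all $(k,l)\in i$, and we call it $(s_i,s_i')$. The replacement multiplies $\bQ_{j,i}$ by $\epsilon_{s_i}\epsilon_{s_i'}$. Consequently it multiplies $\bu^\ell_\beta(i_1,\dots,i_\nu)$ by $\prod_t\epsilon_{s_{i_t}}\epsilon_{s'_{i_t}}$, and it preserves \eqref{eq:P}.

We have $s_i\ne s_i'$, since $k$ and $l$ lie in different cubes of $\CP_\ell$ but in the same cube of $\CP_{\ell+L}$. The map $i\mapsto(s_i,s_i')$ is injective on the classes contained in a given $\hat\imath$, because distinct $\CP_\ell$-cubes inside one $\CP_{\ell+1}$-cube have distinct values of $s$. It is also injective on the classes of level $\ell+1$, because these are defined modulo $K_{\ell+L}\Z^d$.

Fix $(g,h)$ satisfying \eqref{eq:P}. After the replacement, the coefficient of $\tau^\beta X_{\hat\imath_1}\cdots X_{\hat\imath_b}$ in $\bu_\nu$ is
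\[
\binom\nu b\sum\bu^\ell_\beta(i_1,\dots,i_\nu)\prod_{t\le b}\frac{y_{i_t}}{y_{\hat\imath_t}}\prod_{t>b}y_{i_t}\prod_{t\le\nu}\epsilon_{s_{i_t}}\epsilon_{s'_{i_t}}.
\]
The sum is over $i_t\subset\hat\imath_t$ for $t\le b$, and over $\lev i_t=\ell+1$ for $t>b$. By Lemma \ref{lem:chaos}(2) and \eqref{eq:y}, its $L^q$ norm in the signs is at most
\[
C_\nu q^\nu K^{-2\sigma(\nu-b)}\max_{i_1,\dots,i_\nu}\|\bu^\ell_\beta(i_1,\dots,i_\nu)\|.
\]
Take $q=K^{\sigma/4}$. The maximum over $\hat\imath_1,\dots,\hat\imath_b$ costs $(\#I_{\ell+1})^{b/q}\le2$. Multiply by $\varrho_\ell^{|\beta|}r_{\ell+1}^b=\varrho_\ell^{|\beta|}K^{-2\sigma b}$, and sum over $b\le\nu$ and $|\beta|\le K$. By \eqref{eq:P}, the left side of \eqref{eq:taylor} has $L^q$ norm at most
\[
C_\nu(qK^{-2\sigma}/r_\ell)^\nu=C_\nu K^{-3\sigma\nu/4}.
\]
Markov's inequality proves the claim.

\subsubsection{Estimate for the residual}
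The rest of the step is deterministic. Assume \eqref{eq:P} at stage $\ell$, \eqref{eq:taylor}, and \eqref{eq:data} at the stages $\ell$ and $\ell+1$. Put
\[
\Psi_\mu=(\Psi_\mu^V,\Psi_\mu^G):=\sum_{\nu\le M}\mu^\nu[\bu_\nu]_K.
\]
Extend the norm to series in $\mu$ by summing over the powers of $\mu$ with the radius $K^{\sigma/4}$. With the radii $\varrho_\ell,r_{\ell+1}$ for $\tau$ and $X$, we have
\[
\|\Psi_\mu\|\le\theta_\ell+2K^{-\sigma/4}\le\theta,\qquad\|\bQ_\mu\|\le K^{2d+4}.
\]
The series $\Psi_\mu$ agrees with the exact formal solution modulo the monomials with $|\beta|>K$ or $\nu>M$. Hence $\bF(\Psi^V_\mu,\bQ_\mu)-\Psi_\mu$ is the part of $\bF(\Psi^V_\mu,\bQ_\mu)$ made of such monomials. Its norm is at most $K^{C_1}$ by \eqref{eq:crude}. If we set $\mu=1$ and lower $\varrho_\ell$ to $\varrho_{\ell+1}$, this bound improves to
\[
K^{C_1}\big(K^{-\sigma M/4}+(\varrho_{\ell+1}/\varrho_\ell)^K\big)\le\tfrac12K^{-3C_1}.
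\]
Here we used $(\varrho_{\ell+1}/\varrho_\ell)^K\le\exp(-2^{-\ell-2}K)$ and $2^\ell\le\log K$.

From now on, all norms have the radii $\varrho_{\ell+1},r_{\ell+1}$, and $\Psi:=\Psi_1$. By \eqref{eq:data}, the removed classes contribute
\[
\|\bQ^{\ell+1}-\bQ_1\|\le2K^{2d+2}K_{\ell+L+1}^{-\sigma}\le K^{-4C_1-1}.
\]
Therefore the residual $\mathsf R=(\mathsf R^V,\mathsf R^G):=\bF(\Psi^V,\bQ^{\ell+1})-\Psi$ satisfies $\|\mathsf R\|\le K^{-3C_1}$.

\subsubsection{Estimate for the error}
Let $E$ be the first component of $\bu^{\ell+1}-\Psi$. Since $G(\Psi^V,\bQ^{\ell+1})=\Psi^G+\mathsf R^G$, Proposition \ref{prop:F}(3) gives
\[
E=\Lambda(\Psi^V,\Psi^G+\mathsf R^G)\,E+\mathsf R^V+(\text{terms of degree at least two in }E).
\]
The operator $\Lambda$ has norm at most $\frac12$ here. Let $\mathsf e_n:=\|[E]_n\|_H$, which is finite and vanishes for $n=0$. Up to degree $n$, the last group of terms involves only $[E]_{n-1}$. If $\mathsf e_{n-1}\le4K^{-3C_1}$, then \eqref{eq:crude} applies and yields
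\[
\mathsf e_n\le\tfrac12\mathsf e_n+K^{-3C_1}+K^{C_1}\mathsf e_{n-1}^2.
\]
It follows that $\mathsf e_n\le4K^{-3C_1}$. By induction, this holds for all $n\le K^2$. Another use of \eqref{eq:crude} gives
\[
\|[\bu^{\ell+1}]_{K^2}-\Psi\|_\bY\le K^{C_1}\mathsf e_{K^2}+\|\mathsf R\|\le K^{-\sigma/4}.
\]

\subsubsection{Conclusion}
The last bound proves \eqref{eq:P} at stage $\ell+1$. Together with \eqref{eq:taylor} and the identity $\bu_0=\bu^\ell|_{X=0}$, it also proves \eqref{eq:cauchy}. The excluded events have total probability at most
\[
\sum_\ell\big(e^{-K_\ell^{1/6}}+e^{-K_\ell^{\sigma/4}}\big)\le C\exp(-\ep^{-c}).\qquad\qed
\]

\section{Application to the Hartree equation: existence and scattering}
We prove Theorems \ref{th:main} and \ref{th:local} together. By enlarging $C$, we may assume that $\ep$ is small. We work on the event of Proposition \ref{prop:ind}, and we discard the null set on which $\Qr\notin\FS^2$ or some $\CR u_n\notin L^2$.

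\subsection{Existence of the solution}
By \eqref{eq:cauchy}, the series $[\bu^\ell]_{K_\ell}|_{X=0}$ converge to a series $\bw(\tau)$ whose coefficients are absolutely summable in $\bY$. Fix $\tau\in\{0,1\}^{\mathbb N_0}$. Let $\bw^\ell=(V^\ell,G^\ell)$ and $\bA^\ell$ be the values of $[\bu^\ell]_{K_\ell}$ and $\bQ^\ell$ at this $\tau$ and $X=0$. Then $\bw^\ell\to\bw(\tau)=:(V,G)$, and $\|V\|_Y\le\theta$.

For $n\in B_j$, the entry $A_n^\ell$ is the block-diagonal part, with respect to $\CP_\ell$, of
\[
A_n:=\tau_ja_ng_n\kb{\CR u_n}{\CR u_n}.
\]
It is self-adjoint, so $V^\ell$ and $V$ are real. The pairs that occur in $A_n$ have finite level, and taking the block-diagonal part is a contraction on $\FS^1$. Approximating $\CR u_n$ by finitely many cubes, we see that $A_n^\ell\to A_n$ in $\FS^1$.

Before $\tau$ is evaluated, $\bF(V^\ell,\bA^\ell)-\bw^\ell$ consists of monomials with $|\beta|>K_\ell$. Apply Proposition \ref{prop:F}(2) to the $N$-linear terms with $R=C(N+1)K_\ell^2$. This gives
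\begin{equation}\label{eq:approx}
\|\bF(V^\ell,\bA^\ell)-\bw^\ell\|_\bY\le K_\ell^C\varrho_\ell^{-K_\ell}\longrightarrow0.
\end{equation}

Now we identify the components of $G$. The Dyson series give $U_{V^\ell}(t)\to U_V(t)$ in operator norm, uniformly in $t$, and $v[V^\ell]\to v[V]$ in $\CS+W$. By \eqref{eq:approx}, the second convergence also holds in $W$. Hence $\mathcal B[V^\ell]\to\mathcal B[V]$ in $H$, by Lemma \ref{lem:bg} and \eqref{eq:prod}.

For each $S$, we have $\rho[V^\ell,A_S^\ell]\to\rho[V,A_S]$ in $L^\infty_tL^1_x$. By \eqref{eq:approx}, the weighted family of these functions converges in $\ell^2(Y)$. The singletons show that $U_V\CR u_n\in W$ whenever $A_n\ne0$. The blocks, with their weights $2^j$, show that $\sum_j\rho[V,A_{B_j}]$ converges in $Y$ and is the limit of $\rho[V^\ell,A^\ell]$.

We can thus pass to the limit in the first component of \eqref{eq:approx}. We obtain $V=w*g$, where
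\[
g:=(1+\CL_1)^{-1}\Big(\sum_j\rho[V,A_{B_j}]+\mathcal B[V]\Big)\in H.
\]
By \eqref{eq:bgdens}, this says that $g=\rho_Q$. Hence $V$ is the potential of a solution with datum $\sum A_n$.

The choice $\tau_j=1$ for all $j$ gives the datum $\Qr$. The choice $\tau_{j'}=1_{j'<j}$ gives its partial sum over $n\le n_j$. Since $\bw$ has absolutely summable coefficients, $V^{[j]}\to V$ in $Y$ by dominated convergence.

\subsection{Uniqueness for finite rank}
Let $V$ and $\tilde V$ be the potentials of two solutions with the same finite-rank datum. Suppose that they agree on $[0,t_0]$, and put $\psi:=V-\tilde V$. Work on $J'=[t_0,t_0+t_1]$ with $t_1$ small, and let $\CI_V:=\sum_N(\CI V)^N\CI$. For $u=\CR u_n$ with $a_ng_n\ne0$,
\[
U_Vu-U_{\tilde V}u=\CI_V(\psi\,U_{\tilde V}u),\qquad v[V]-v[\tilde V]=\CI_V(\psi e+\psi v[\tilde V]).
\]
The $W$-norms on $J'$ tend to zero with $t_1$, and $\|\psi e\|_{L^1_tL^2_x}\ls t_1^{1/2}\|\psi\|_H$. So both differences are $o(1)\|\psi\|_H$ in $\CS\cap L^\infty_tL^2_x$. In the difference of the two densities, they are multiplied either by a function in $W$ or by the bounded function $e$. Therefore $\|\psi\|_H\le o(1)\|\psi\|_H$ on $J'$, and $\psi=0$ there. A continuation argument gives $V=\tilde V$.

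\subsection{Continuity and scattering}\label{sec:scat}
Put $P_f:=\gamma_{|f|}^{1/2}$, $\Sigma:=\gamma_{\operatorname{sgn}f}$ and $D(t):=(U(-t)U_V(t)-1)P_f$. Then
\begin{equation}\label{eq:D}
U(-t)\big(U_V\gamma_fU_V^*-\gamma_f\big)U(t)=D\Sigma P_f+P_f\Sigma D^*+D\Sigma D^*.
\end{equation}
As operators from frequency space to physical space, $U(t)D(t)$ and $U(t)P_f$ have the kernels $(2\pi)^{-d/2}|f(\eta)|^{1/2}v_\eta(t,x)$ and $(2\pi)^{-d/2}|f(\eta)|^{1/2}e_\eta(t,x)$.

Since $Ve$ is locally integrable in time with values in $L^2_x(\fh)$, and $Vv\in\CN$, we have $v\in C(J;L^2_x(\fh))$. Thus $D\in C(J;\FS^2)$. The operator $U(t)P_f$ is Hilbert--Schmidt after restriction to a bounded set in $x$. It follows that $U_V\gamma_fU_V^*-\gamma_f$ is locally trace class, with the density \eqref{eq:bgdens}. It also follows that $Q\in C(J;\FS^2)$. This completes the proof of Theorem \ref{th:local} and of assertions (1) and (2) of Theorem \ref{th:main}.

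Finally, let $T=\infty$. We have
\[
D(t)=-i\CV(1_{[0,t]}V)P_f+D_1(t),
\]
where $D_1(t)$ corresponds to the kernel $U(-t)\CI(Vv)(t)$. As $t\to\infty$, the first term converges in $\FS^{2d/(d-1)}$ by Lemma \ref{lem:bg}. The second converges in $\FS^2$, because $Vv\in\CN$. Hence \eqref{eq:D} converges in $\FS^{2d/(d-1)}$.

Moreover, $U(-t)U_V(t)$ converges in operator norm, by the Strichartz estimates and because $\|1_{[t,\infty)}V\|_Y\to0$. So $U(-t)U_V(t)\Qr U_V(t)^*U(t)$ converges in $\FS^2$. This proves assertion (3) of Theorem \ref{th:main}. \qed

\end{document}
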